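\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newcommand{\IE}{{\mathbb E}}
\newcommand{\DP}{{\mathrm P}}
\newcommand{\DE}{{\mathrm E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\keywords{Directed polymers in dimension two, high moments, intersection local times, products of martingales}
\subjclass[2020]{Primary 82B44; secondary 82D60, 60G50, 60G42}

\begin{document}
\title[Polymer moments via pair martingales]{Moments of subcritical 2D Gaussian polymers via pair martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denote by $W_N$ the normalized partition function of the planar directed polymer in a Gaussian environment, at inverse temperature $\beta_N\sim\hat\beta\sqrt{\pi/\log N}$, and put $\lambda^2=-\log(1-\hat\beta^2)$. For small $\hat\beta$ and for $q$ up to a certain multiple of $\sqrt{\log N}$, one has $\log \IE[W_N^q]\le\binom q2\lambda^2(1+o(1))$ (\textit{Cosco, Zeitouni, Comm.\ Math.\ Phys.\ (2023)}). We give a short proof of this bound, valid for every $\hat\beta<1$ and every $q=o(\log N)$. The proof multiplies together one martingale for each pair of walks. It uses no diagrams, and triple intersections need no separate treatment.
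\end{abstract}
\maketitle

\section{Introduction and statement of results}
This paper concerns high moments of the partition function
\[
W_N=\DE\left[e^{\sum_{n=1}^N\beta_N\omega(n,S_n)-N\beta_N^2/2}\right].
\]
In this formula $(S_n)$ is simple random walk on $\mathbb Z^2$ started at the origin, with law $\DP$ and expectation $\DE$, and the $\omega(n,x)$ are independent standard Gaussian variables, with expectation $\IE$. See \cite{Comets} for an introduction to the model. Writing $p_n(x)=\DP(S_n=x)$, we work in the subcritical window
\begin{equation}\label{eq:beta}
\beta_N^2=\frac{\hat\beta^2}{R_N},\qquad \hat\beta\in(0,1),\qquad R_N=\sum_{n=1}^Np_{2n}(0)\sim\frac{\log N}{\pi}.
\end{equation}
Caravenna, Sun and Zygouras \cite{CSZ} showed that $\log W_N$ then converges in law to $\mathcal N(-\lambda^2/2,\lambda^2)$, where
\[
\lambda^2=\log\frac1{1-\hat\beta^2}.
\]
The $q$-th moment of the corresponding log-normal variable is $e^{\binom q2\lambda^2}$. To study the maximum of the partition function over its starting point, one needs to compare $\IE[W_N^q]$ with this number for $q$ of order $\sqrt{\log N}$, see \cite{CNZ}.

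Fixed $q$ was treated by Lygkonis and Zygouras \cite{LZ}. For $q$ of order $\sqrt{\log N}$ and small $\hat\beta$, the upper bound is the main theorem of Cosco and Zeitouni \cite{CZ1}. They first discard triple intersections, then expand the moment into diagrams of pair intersections, and estimate the diagrams by a renewal bound and an induction. Cosco and Nakajima \cite{CN} applied this induction to a larger class of diagrams. They reached all $\hat\beta<1$, removed the factor $3$ from \eqref{eq:condition} below, and also covered general weights and the quasi-critical window. Liu \cite{Liu} sharpened the error term for small $\hat\beta$ and $q=o(\sqrt{\log N})$, again starting from the diagrams of pair intersections.

Our purpose is to give a short proof that avoids this expansion. The argument yields the following stronger statement.

\begin{theorem}\label{th:main}
For every $\hat\beta\in(0,1)$ there are $c,C>0$, depending only on $\hat\beta$, such that for all integers $N,q$ with $2\le q\le c\log N$,
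\begin{equation}\label{eq:main}
\IE[W_N^q]\le \exp\left\{\binom q2\lambda^2\Big(1+\frac{Cq}{\log N}\Big)\right\}.
\end{equation}
\end{theorem}

In particular, \cite[Theorem 1.1]{CZ1} holds with no smallness assumption on $\hat\beta$.

\begin{corollary}\label{cor:CZ}
Let $\hat\beta\in(0,1)$, and let the integers $q=q(N)\ge2$ satisfy
\begin{equation}\label{eq:condition}
\limsup_{N\to\infty}\frac{3\hat\beta^2}{1-\hat\beta^2}\,\frac1{\log N}\binom q2<1.
\end{equation}
Then $\IE[W_N^q]\le e^{\binom q2\lambda^2(1+\varepsilon_N)}$ for all large $N$, where $\varepsilon_N=C(\hat\beta)/\sqrt{\log N}\searrow0$.
\end{corollary}

Indeed, \eqref{eq:condition} gives $q\le C'(\hat\beta)\sqrt{\log N}$ for large $N$, so \eqref{eq:main} applies.

\begin{remark}
The only estimate that the proof takes from the literature is the local limit theorem for simple random walk, recalled in \eqref{eq:LLT}. We do borrow several classical ideas. Approximating a many-body quantity by a product of two-body ones, at the price of a three-body remainder, is the Jastrow ansatz for the Bose gas \cite{Jastrow}. It also underlies many-particle Hardy inequalities, see \cite{Lundholm}. Lemma \ref{lem:three} is a weighted form of Khas'minskii's argument \cite[Chapter 1, Lemma 2.1]{Sznitman}, whose unweighted form is used in \cite{CZ1}. Lemma \ref{lem:Y} uses Hoeffding's averaging of $U$-statistics \cite[Section 5]{Hoeffding}, and Lemma \ref{lem:step} is in the spirit of Suen's inequality \cite{Suen}.
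\end{remark}

The paper is organized as follows. In Section \ref{sec:intersection} we write $\IE[W_N^q]$ as an exponential moment of the intersection local times of $q$ walks. We then state the key estimate, Theorem \ref{th:penalized}, which says that once a three-walk penalty is subtracted, the $\binom q2$ local times may be treated as independent. In the same section we bound the penalty and deduce Theorem \ref{th:main} from H\"older's inequality. Section \ref{sec:pairs} proves Theorem \ref{th:penalized} by exhibiting a supermartingale. Section \ref{sec:discussion} comments on the method and on sharpness. The appendix derives two routine random walk bounds from the local limit theorem.

\section{Intersection representation, penalized moments, and proof of Theorem \ref{th:main}}
\label{sec:intersection}
From now on $N,q\ge2$, and $S^1,\dots,S^q$ are independent copies of $S$. We write $(\cF_n)$ for their natural filtration and keep the symbol $\DE$ for their joint expectation. The letter $C$ denotes a constant that may change from line to line. It is universal, except in Section \ref{sec:proofmain}, where it may depend on $\hat\beta$.

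Given the walks, $\sum_{i\le q}\sum_{n=1}^N\omega(n,S^i_n)$ is a centered Gaussian variable of variance $qN+2L$, where
\[
L=\sum_{1\le i<j\le q}L_{ij},\qquad L_{ij}=\sum_{n=1}^N\ind_{S^i_n=S^j_n}.
\]
This gives the standard formula
\begin{equation}\label{eq:moment}
\IE[W_N^q]=\DE\big[e^{\beta_N^2L}\big].
\end{equation}

Let $|\cdot|$ be the Euclidean norm, and set
\[
g(x)=\frac1{1+|x|},\qquad \rho_n(x)=1+|x|+\sqrt n.
\]
Call a point of $\mathbb Z^2$ \emph{even} if the sum of its coordinates is even. The difference $S^i-S^j$ is a symmetric random walk on the even points, with steps of length at most $2$ and $n$-step law $p_{2n}$. We use two consequences of the local limit theorem, both checked in Appendix \ref{app:RW}:
\begin{align}
\DE\big[g(x+S_n)^s\big]&\le C\rho_n(x)^{-s}, && x\in\mathbb Z^2,\ n\ge1,\ 1\le s\le\tfrac32,\label{eq:RW1}\\
\sum_{n\ge0}|p_{2n}(x)-p_{2n}(y)|&\le Cg(x), && x,y\text{ even},\ |x-y|\le2.\label{eq:RW2}
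\end{align}
We also note that for every $\alpha>0$,
\begin{equation}\label{eq:sum}
\sum_{n\ge1}n^{-1/2}\rho_n(x)^{-1-\alpha}\le\int_0^\infty\frac{\dd t}{\sqrt t\,(1+|x|+\sqrt t)^{1+\alpha}}=\frac2\alpha\,g(x)^\alpha.
\end{equation}

\subsection{The penalized estimate}
Two local times are independent unless they have a walk in common. Accordingly, the penalty is a sum over ordered triples $(i,j,k)$ of distinct indices in $\{1,\dots,q\}$, a convention that we keep for all sums over $(i,j,k)$. Define
\begin{equation}\label{eq:Y}
Y=\sum_{(i,j,k)}Y_{ijk},\qquad Y_{ijk}=\sum_{n=0}^{N-1}g(S^i_n-S^j_n)\,g(S^i_n-S^k_n).
\end{equation}

\begin{theorem}\label{th:penalized}
There is a universal constant $C_1>0$ with the following property. Let $b>0$ satisfy $b(1+R_N)<1$, and set
\begin{equation}\label{eq:K}
K=\frac1{1-b(1+R_N)},\qquad \kappa=C_1bK.
\end{equation}
If $2q\kappa\le1$, then
\[
\DE\big[e^{bL-2\kappa^2Y}\big]\le K^{\binom q2}.
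\]
\end{theorem}

The proof is in Section \ref{sec:pairs}. We will take $b$ slightly larger than $\beta_N^2$, so that $K$ is close to $e^{\lambda^2}$ and $\kappa^2$ is of order $(\log N)^{-2}$.

\subsection{Exponential moments of the penalty}
We begin with a single triple.

\begin{lemma}\label{lem:three}
There is a universal $\theta_0>0$ such that for $0<\theta\le\theta_0$,
\[
\log\DE\big[e^{\theta Y_{123}}\big]\le C(1+\theta\log N).
\]
\end{lemma}
\begin{proof}
Let $\alpha\in(0,1/2]$ and put
\[
X_n=S^1_n-S^2_n,\qquad V_n=g(X_n)\,g(S^1_n-S^3_n),\qquad w_n=g(X_n)^\alpha.
\]
Apply \eqref{eq:RW1} first to $S^3$, with $s=1$ and with $S^1,S^2$ frozen, and then to $X$, with $s=1+\alpha$. For $m\ge0$ and $n\ge1$ this gives
\[
\DE[V_{m+n}w_{m+n}\,|\,\cF_m]\le Cn^{-1/2}\,\DE\big[g(X_{m+n})^{1+\alpha}\,\big|\,\cF_m\big]\le Cn^{-1/2}\rho_n(X_m)^{-1-\alpha}.
\]
By \eqref{eq:sum}, there is therefore a universal $C_0\ge1$ such that
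\begin{equation}\label{eq:weight}
\sum_{n>m}\DE[V_nw_n\,|\,\cF_m]\le\frac{C_0}\alpha\,w_m.
\end{equation}
We have $w_0=1$, and $1\le(2N)^\alpha w_n$ for $n<N$. Using \eqref{eq:weight} to sum over $n_k,\dots,n_1$ in turn, we get for $k\ge1$
\begin{align*}
\sum_{0<n_1<\dots<n_k<N}\DE[V_{n_1}\cdots V_{n_k}]
&\le(2N)^\alpha\sum_{0<n_1<\dots<n_k}\DE[V_{n_1}\cdots V_{n_k}w_{n_k}]\\
&\le(2N)^\alpha(C_0/\alpha)^k.
\end{align*}
Take $\theta_0=1/(8C_0)$ and $\alpha=4C_0\theta$. Since $0\le V_n\le1$, we have $e^{\theta V_n}\le1+2\theta V_n$. Hence
\[
\DE\big[e^{\theta Y_{123}}\big]\le e^\theta\,\DE\prod_{n=1}^{N-1}(1+2\theta V_n)\le e^\theta(2N)^\alpha\sum_{k\ge0}\Big(\frac{2\theta C_0}\alpha\Big)^k=2e^\theta(2N)^{4C_0\theta}.\qedhere
\]
\end{proof}

Convexity extends this bound to the sum over all triples.

\begin{lemma}\label{lem:Y}
For $0<\theta\le\theta_0/3$,
\[
\log\DE\big[e^{\theta Y/q^2}\big]\le Cq(1+\theta\log N).
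\]
\end{lemma}
\begin{proof}
If $q=2$ then $Y=0$. For $q\ge3$, let $r=\lfloor q/3\rfloor\ge(q-2)/3$, and associate with each permutation $\tau$ of $\{1,\dots,q\}$ the variable
\[
Y^\tau=\sum_{l=1}^rY_{\tau(3l-2)\,\tau(3l-1)\,\tau(3l)}.
\]
It is a sum of $r$ independent copies of $Y_{123}$. By symmetry,
\[
\frac1{q!}\sum_\tau Y^\tau=\frac{rY}{q(q-1)(q-2)}\ge\frac Y{3q^2}.
\]
Jensen's inequality gives $\DE[e^{\theta Y/q^2}]\le\frac1{q!}\sum_\tau\DE[e^{3\theta Y^\tau}]=\DE[e^{3\theta Y_{123}}]^r$, and Lemma \ref{lem:three} applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proofmain}
Set
\[
\delta=\frac q{R_N},\qquad b=(1+\delta)\beta_N^2.
\]
By \eqref{eq:beta}, $\delta\le Cq/\log N$. Thus, by the choice of $c$, we may assume that $\delta$ is smaller than any given positive constant depending on $\hat\beta$. Since $1/R_N\le\delta$, we then have $b(1+R_N)\le\hat\beta^2(1+\delta)^2\le(1+\hat\beta^2)/2$. The quantities in \eqref{eq:K} therefore satisfy
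\[
\log K\le\lambda^2+C\delta,\qquad q\kappa\le C\delta,\qquad \theta:=\frac{2q^2\kappa^2}\delta\le C\delta.
\]
In particular, Theorem \ref{th:penalized} and Lemma \ref{lem:Y} both apply when $c$ is small. Now write
\[
\beta_N^2L=\frac1{1+\delta}\,\big(bL-2\kappa^2Y\big)+\frac\delta{1+\delta}\,\frac{\theta Y}{q^2}.
\]
By \eqref{eq:moment} and H\"older's inequality,
\[
\log\IE[W_N^q]\le\binom q2\log K+C\delta q(1+\theta\log N)\le\binom q2\lambda^2+C\delta q^2,
\]
where we used $\theta\log N\le C\delta\log N\le Cq$. As $\delta\le Cq/\log N$ and $q^2\le4\binom q2$, this proves \eqref{eq:main}.
\qed

\section{Pair martingales - Proof of Theorem \ref{th:penalized}}\label{sec:pairs}
Fix $b>0$ with $b(1+R_N)<1$, and let $K$ be as in \eqref{eq:K}. By a \emph{pair} we mean a two-element subset of $\{1,\dots,q\}$. To the pair $I=\{i,j\}$ we attach the positive martingale
\[
M^I_n=\DE\big[e^{bL_{ij}}\,\big|\,\cF_n\big],\qquad 0\le n\le N.
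\]
Then $\prod_IM^I_N=e^{bL}$. We show that $\prod_IM^I_n$ is close to being a martingale.

\subsection{One pair}
The martingale $M^I$ moves little when its two walks are far apart. The next lemma makes this precise, and fixes the constant $C_1$ of Theorem \ref{th:penalized}.

\begin{lemma}\label{lem:pair}
There is a universal $C_1>0$ such that, for $I=\{i,j\}$ and $1\le n\le N$,
\[
M^I_0\le K,\qquad\bigg|\log\frac{M^I_n}{M^I_{n-1}}\bigg|\le C_1bK\,g(S^i_{n-1}-S^j_{n-1}).
\]
\end{lemma}
\begin{proof}
Let $X=S^i-S^j$. For even $x$ and $0\le m\le N$, put
\[
T_k=e^{b\sum_{n=k}^m\ind_{x+X_n=0}},\qquad h_m(x)=\DE[T_0]\ge1.
\]
We have $T_{m+1}=1$ and $T_k-T_{k+1}=(1-e^{-b})\ind_{x+X_k=0}\,T_k$. Summing over $k$ and using the Markov property,
\begin{equation}\label{eq:h}
h_m(x)=1+(1-e^{-b})\sum_{k=0}^mp_{2k}(x)\,h_{m-k}(0).
\end{equation}
As $h_m(0)$ is finite and increases with $m$, this yields $h_m(0)\le1+b(1+R_N)h_m(0)$, that is, $h_m(0)\le K$. In particular $M^I_0\le h_N(0)\le K$. Inserting the bound $h_{m-k}(0)\le K$ in \eqref{eq:h} and using \eqref{eq:RW2},
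\begin{equation}\label{eq:grad}
|h_m(x)-h_m(y)|\le CbK\,g(x),\qquad x,y\text{ even},\ |x-y|\le2.
\end{equation}

For $n\ge1$, $M^I_n$ is the product of $h_{N-n}(X_n)$ and the $\cF_{n-1}$-measurable factor $\exp(b\sum_{k=1}^{n-1}\ind_{X_k=0})$. Consequently,
\[
\frac{M^I_n}{M^I_{n-1}}=\frac{h_{N-n}(X_n)}{\DE[h_{N-n}(X_n)\,|\,\cF_{n-1}]}.
\]
By \eqref{eq:grad}, the numerator and the denominator both lie within $CbKg(X_{n-1})$ of $h_{N-n}(X_{n-1})$. Both are at least $1$, and the logarithm is $1$-Lipschitz on $[1,\infty)$. The claim follows.
\end{proof}

\subsection{One time step}
The following elementary inequality handles all the dependence between pairs.

\begin{lemma}\label{lem:step}
Let $\xi_1,\dots,\xi_q$ be independent random variables. For each pair $I=\{i,j\}$, let $Z_I>0$ be a function of $(\xi_i,\xi_j)$ with $\DE[Z_I]=1$ and $|\log Z_I|\le a_I$, where $a_I\le1/(2q)$ is a constant. Then
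\[
\DE\prod_IZ_I\le\exp\Big(2\sum_{(i,j,k)}a_{\{i,j\}}a_{\{i,k\}}\Big).
\]
\end{lemma}
\begin{proof}
Order the pairs arbitrarily. We insert the factors one at a time. Given $I$, let
\[
\Pi=\prod_{J<I}Z_J,\qquad\Pi'=\prod_{J<I,\ J\cap I=\emptyset}Z_J,\qquad s_I=\sum_{J<I,\ J\cap I\ne\emptyset}a_J.
\]
Fewer than $2q$ pairs meet $I$, so $|\log(\Pi'/\Pi)|\le s_I\le1$. Since $|e^t-1|\le2|t|$ for $|t|\le1$, we have $|\Pi-\Pi'|\le2s_I\Pi$ and $|Z_I-1|\le2a_I$. Moreover $\Pi'$ is independent of $Z_I$, so that $\DE[\Pi'(Z_I-1)]=0$. Therefore
\[
\DE[\Pi Z_I]=\DE[\Pi]+\DE[(\Pi-\Pi')(Z_I-1)]\le(1+4a_Is_I)\,\DE[\Pi].
\]
Iterating, $\DE\prod_IZ_I\le\exp(4\sum_Ia_Is_I)$. Finally $2\sum_Ia_Is_I=\sum_{(i,j,k)}a_{\{i,j\}}a_{\{i,k\}}$, because two distinct pairs that meet correspond to exactly two ordered triples.
\end{proof}

\subsection{Proof of Theorem \ref{th:penalized}}
Let $1\le n\le N$. Conditionally on $\cF_{n-1}$, apply Lemma \ref{lem:step} with
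\[
\xi_i=S^i_n-S^i_{n-1},\qquad Z_I=\frac{M^I_n}{M^I_{n-1}},\qquad a_{\{i,j\}}=\kappa\,g(S^i_{n-1}-S^j_{n-1}).
\]
Its hypotheses hold by Lemma \ref{lem:pair}, since $g\le1$ and $2q\kappa\le1$. Its conclusion says that
\[
\Big(\prod_IM^I_n\Big)\exp\Big(-2\kappa^2\sum_{m=0}^{n-1}\sum_{(i,j,k)}g(S^i_m-S^j_m)\,g(S^i_m-S^k_m)\Big),\qquad0\le n\le N,
\]
is a supermartingale. At time $N$ it equals $e^{bL-2\kappa^2Y}$. At time $0$ it is at most $K^{\binom q2}$, by Lemma \ref{lem:pair}.
\qed

\section{Discussion and concluding remarks}\label{sec:discussion}
None of the following comments is needed for the proof.
\begin{enumerate}
\item The repeated meetings of a single pair, which turn $\hat\beta^2$ into $\lambda^2$, are accounted for exactly by $M^I$. The remaining error is quadratic in the increments of the martingales, so it carries the factor $\kappa^2\asymp(\log N)^{-2}$. This is why crude constants suffice in \eqref{eq:RW1} and \eqref{eq:RW2}. Triple intersections play no special role because the hypotheses of Lemma \ref{lem:step} hold in every configuration, even when all $q$ walks occupy the same site.

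\item The bound is sharp to leading order for all $q=o(\log N)$. Indeed, Liu and Xie \cite[Remark 1.4]{LX}, extending the lower bound of \cite{CZ2}, show that $\IE[W_N^q]\ge\IE[W_N^2]^{\binom q2}$. Since $\IE[W_N^2]\to e^{\lambda^2}$, see \cite{LZ}, Theorem \ref{th:main} gives $\log\IE[W_N^q]\sim\binom q2\lambda^2$ in that range.

\item The error in the exponent of \eqref{eq:main} is of order $q^3/\log N$, and it vanishes for $q=o((\log N)^{1/3})$. This agrees with the threshold for asymptotic independence of the $L_{ij}$ that Liu \cite{Liu} found for small $\hat\beta$.

\item The range $q\le c\log N$ is optimal up to the value of $c$, compare \cite[Theorem 1.3]{CZ2}. Forcing all the walks in \eqref{eq:moment} to follow one fixed path gives $\IE[W_N^q]\ge4^{-qN}e^{\beta_N^2\binom q2N}$, which exceeds $e^{qN}$ once $(q-1)\beta_N^2\ge5$.
\end{enumerate}

\appendix
\section{Proof of \eqref{eq:RW1} and \eqref{eq:RW2}}\label{app:RW}
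For $n\ge1$ and $x\in\mathbb R^2$, let $\bar p_n(x)=\frac2{\pi n}e^{-|x|^2/n}$. The local limit theorem \cite[Theorem 1.2.1]{Lawler} states that, for $x=(x_1,x_2)\in\mathbb Z^2$ with $n+x_1+x_2$ even,
\begin{equation}\label{eq:LLT}
|p_n(x)-\bar p_n(x)|\le C\min\big(n^{-2},\,n^{-1}|x|^{-2}\big).
\end{equation}
The right side is at most $Cn^{-1}\rho_n(x)^{-2}$. The Gaussian decay of $\bar p_n$ gives
\begin{equation}\label{eq:gauss}
\bar p_n(x)\le C\rho_n(x)^{-2},\qquad|\nabla\bar p_n(x)|\le Cn^{-1/2}\rho_n(x)^{-2},\qquad x\in\mathbb R^2.
\end{equation}
In particular, $p_n(x)\le C\rho_n(x)^{-2}$ for all $x\in\mathbb Z^2$.

To prove \eqref{eq:RW1}, write $\rho=\rho_n(x)$. If $|z|>\rho/2$ then $g(z)\le2/\rho$, and if $|z|\le\rho/2$ then $\rho_n(z-x)\ge\rho/2$. Thus, uniformly in $s\in[1,3/2]$,
\[
\DE\big[g(x+S_n)^s\big]=\sum_zp_n(z-x)g(z)^s\le(2/\rho)^s+C\rho^{-2}\sum_{|z|\le\rho/2}g(z)^s\le C\rho^{-s}.
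\]

In \eqref{eq:RW2}, the term $n=0$ is at most $\ind_{|x|\le2}\le3g(x)$. For $n\ge1$, every $z$ on the segment from $x$ to $y$ satisfies $\rho_n(x)\le\rho_{2n}(z)+2\le2\rho_{2n}(z)$. Hence \eqref{eq:LLT} and \eqref{eq:gauss} give
\[
|p_{2n}(x)-p_{2n}(y)|\le Cn^{-1/2}\rho_n(x)^{-2}.
\]
Summing over $n\ge1$ by means of \eqref{eq:sum} with $\alpha=1$ proves \eqref{eq:RW2}.
\qed

\end{document}
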